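\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\pl}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

\title{Transformation of mass and angular momentum aspects under BMS transformations in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the mass aspect and the angular momentum aspect change under a finite BMS transformation in every spacetime dimension $n+2\ge4$. No field equation is used, the expansions may contain non-integer powers and logarithms, and Weyl rescalings of the sphere are allowed. The new aspects are residues formed from the linearized curvature along one null line of Minkowski space, corrected by explicit quadratic terms in the radiation field. In four dimensions we recover the formulae of Chen--Wang--Wang--Yau and Flanagan--Nichols, and find the terms that appear with matter or without peeling. In odd dimensions the formulae become elementary. We use them to show that the Dray--Streubel charge of a general section is independent of the BMS frame and obeys the Ashtekar--Streubel flux law.
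\end{abstract}

\section{Introduction}

The formalism of Bondi, van der Burg, Metzner and Sachs \cite{BVM,Sachs} describes a radiating spacetime in coordinates adapted to outgoing null hypersurfaces. In dimension $n+2$, $n\ge2$, these are coordinates $(u,r,x^a)$ with $x\in S^n$ in which
\begin{equation}\label{BS}
\begin{gathered}
g=-UVdu^2-2Ududr+r^2h_{ab}(dx^a+W^adu)(dx^b+W^bdu),\\
\pl_r\det h=0 .
\end{gathered}
\end{equation}
We write $\sigma$ and $\na$ for the unit round metric and its connection, raise indices with $\sigma$, and put $\nu=n/2$. We often treat $2$-tensors on $S^n$ as matrices.

The metric coefficients are assumed to be \emph{polyhomogeneous}. That is, they have asymptotic expansions in terms $r^{-k}\log^jr$, with real exponents $k$ tending to infinity and finitely many $j$ for each $k$. These expansions can be differentiated term by term, and every bound $O(r^{-k})$ persists under $\pl_u$, $\na$ and $r\pl_r$. The coefficient of $r^{-k}$ without logarithm is denoted by $[r^{-k}]$. All statements are local near a compact part of null infinity $\mathscr I^+$.

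\begin{defn}\label{aspects}
The mass aspect and the angular momentum aspect are
\[
m=-\frac1{2(n-1)}[r^{-n}]\,\pl_rg_{uu},\qquad
N_a=-\frac{n+1}{2(n-1)}[r^{-n}]\,(\pl_rg_{ua}+\pl_aU).
\]
We also put $\cU=[r^{-n}]U$.
\end{defn}

\begin{rmk}
Without logarithms, $m=\frac12[r^{1-n}]g_{uu}$ and $N_a=\frac{n+1}2\big([r^{1-n}]g_{ua}-\frac1{n-1}\pl_a\cU\big)$. For vacuum spacetimes with $n=2$ these are the aspects of \cite{CWWY}.
\end{rmk}

Chen, Wang, Wang and Yau \cite{CWWY}, correcting a formula of \cite{CJK}, found the finite BMS transformation of $m$ and $N_a$ for four-dimensional vacuum metrics with power series expansions. Flanagan and Nichols \cite{FN} extended their result to the Weyl BMS group of \cite{FOPS}. Barnich and Troessaert \cite{BT2} had treated the Newman--Penrose coefficients. The infinitesimal action on metrics that do not peel is studied in \cite{GLZ}.

In higher dimensions the standard fall-off is preserved only by the Poincar\'e group \cite{HIW}, and Tanabe, Shiromizu and Kinoshita \cite{TSK} computed the effect of an infinitesimal translation. Supertranslations reappear if $h_{ab}$ is allowed a term of order $r^{-1}$ \cite{KLPS}. Capone, Mitra, Poole and Tomova \cite{CMPT} worked out the finite transformations of vacuum metrics in six dimensions with the help of computer algebra, and left odd dimensions open. We know of no earlier finite transformation law for the aspects in general dimension.

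The difficulty is that a supertranslation acts at order $r^{-1}$, while the aspects lie at orders $r^{1-n}$ and $r^{-n}$. An order-by-order calculation therefore grows with $n$. We instead treat the flat part of the transformation exactly. What remains is $O(r^{-n/2})$, so its square first matters at order $r^{-n}$, and only through its leading coefficient.

In Minkowski space $(\mathbb R^{1,n+1},\eta)$ let $E=(1,0)$, $\ell=(1,x)$ and $e_a=(0,\pl_ax)$. We identify tangent vectors of $S^n$ with spatial vectors. For smooth functions $K>0$ and $f$ on $S^n$, put
\begin{equation}\label{flat}
\begin{gathered}
F=K(x)\big(u+f(x)\big),\qquad p=\na F,\qquad A=s-\na^2F,\\
X_F(u,s,x)=FE+s\ell-p .
\end{gathered}
\end{equation}
With $r=K(\det A)^{1/n}$, the metric $\eta_F=X_F^*\eta$ has the form \eqref{BS}, and its $h$ tends to $K^{-2}\sigma$. Supertranslated flat metrics of this kind are known: see \cite{CL} for four dimensions, and \cite{Bulk}, which propagates supertranslations along characteristics, for general dimension.

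\begin{defn}\label{type}
A Bondi--Sachs coordinate system has \emph{type $F$} if, for some $\delta\in(0,1]$,
\begin{gather*}
(g-\eta_F)_{uu}=O(r^{-\nu}),\quad (g-\eta_F)_{ur}=O(r^{-\nu-1}),\quad (g-\eta_F)_{ua}=O(r^{1-\nu}),\\
(g-\eta_F)_{ab}=(r/K)^{2-\nu}C_{ab}(u,x)+O(r^{2-\nu-\delta}).
\end{gather*}
The traceless tensor $C_{ab}$ is called the radiation field.
\end{defn}

Type $F=u$ is the standard fall-off. For $n=2$ it includes all the metrics considered in \cite{CWWY}, and $C$ is their shear.

Now let $(\bar u,\bar r,\bar x)$ be a system of type $\bar F=\bar K(\bar u+\bar f)$. We use $X_{\bar F}$ to regard the spacetime as a region of Minkowski space, and write $g=\eta+\gamma$. Given another $F$, fix $(u,x)$ and restrict everything to the null line $s\mapsto X_F(u,s,x)$. A prime denotes $\pl_s$, and $I\phi=\int_s^\infty\phi$. For constant vectors $Y,Z$ define
\begin{equation}\label{G}
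G(Y,Z)=\tfrac12\big[\pl_\ell\gamma(Y,Z)-\pl_Y\gamma(\ell,Z)-\pl_Z\gamma(\ell,Y)-I\,\pl_Y\pl_Z\gamma(\ell,\ell)\big],
\end{equation}
where the derivatives are Cartesian and act on $\gamma$ only. Up to sign, $G'(Y,Z)$ is the linearized curvature component $R(Y,\ell,Z,\ell)$.

Evaluate $C$ and $\bar p=\na\bar F$ at the point $(\bar u,x)$ with $\bar F(\bar u,x)=F(u,x)$, and put
\[
v=KE-\na K,\qquad y_a=C_{ab}(p-\bar p)^b .
\]
Finally, regard $G(e_a,e_b)$ as a matrix $G$, and let $J$ be the matrix determined by
\begin{equation}\label{J}
J''=G'A,\qquad J=\tfrac12Cs^{1-\nu}+O(s^{1-\nu-\delta}).
\end{equation}

\begin{theorem}\label{main}
Let $n\ge2$, and let $g$ have a Bondi--Sachs coordinate system $(\bar u,\bar r,\bar x)$ of type $\bar F$. For every $F$ there is, near $\mathscr I^+$, a unique polyhomogeneous Bondi--Sachs system $(u,r,x)$ with
\begin{equation}\label{asym}
\bar x=x+O(r^{-1}),\quad \bar F(\bar u,\bar x)=F(u,x)+O(r^{-1}),\quad \bar r/\bar K=r/K+O(1).
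\end{equation}
It has type $F$ and radiation field $C$. In terms of an affine parameter $s$, its radius is
\begin{equation}\label{radius}
r=K(\det A)^{1/n}\Big(1+\frac1n\tr(A^{-1}J)-\frac{|C|^2}{4n}s^{-n}+O(s^{-n-\delta})\Big).
\end{equation}
Let $\Res$ denote the coefficient of $dr/r$. The quantities of Definition \ref{aspects} in the new system are
\begin{align}
\mathfrak U&=K\Res\big(r^{n-1}ds\big),\label{U}\\
\mathfrak m&=\frac1{n-1}\Big(\pl_u\mathfrak U-\Res\big(r^{n-1}G(v,v)\,ds\big)\Big),\label{m}\\
\mathfrak N_a&=-\frac{n+1}{n-1}\Res\big(r^{n-1}A_a^bG(v,e_b)\,ds\big)
+K^{n-1}\Big(\frac{n+1}{n+2}C\,\pl_uy-\frac12\pl_u(Cy)\Big)_a .\label{N}
\end{align}
In the last two residues $r$ may be replaced by $K(\det A)^{1/n}$. If no logarithm occurs, $\Res$ is also the coefficient of $ds/s$.
\end{theorem}

Every Weyl BMS transformation is of the form \eqref{asym} followed by a diffeomorphism of $S^n$, under which the aspects are tensors. From a standard system one obtains the BMS transformations by taking $K=K_0+\vec K\cdot x$ with $K_0^2-|\vec K|^2=1$. Then $F$ is the function $\hat f$ of \cite{CWWY}.

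Each residue is a finite sum. For instance, write $(\det A)^{1-1/n}=\sum_id_is^{n-1-i}$, where $d_i$ is a polynomial of degree $i$ in $\na^2F$. Without logarithms, the residue in \eqref{m} is
\[
K^{n-1}\sum_{0\le i\le\nu-1}d_i\,[s^{i-n}]G(v,v).
\]
The formulae also show that, in every dimension, the new aspects involve at most two angular derivatives of $F$ and $K$.

Section 2 estimates the metric along a null line and constructs the transformation. Section 3 proves Theorem \ref{main}. Section 4 evaluates the residues in terms of metric components when the integer powers begin at the order of the mass aspect, which is automatic in four and five dimensions. For radiating metrics in even dimension at least six we leave the residues unexpanded. Section 5 applies the result to the Dray--Streubel charge in odd dimensions. The appendix carries out the reduction to \cite{CWWY}.

\section{The leading orders of the metric and of BMS transformations}

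It is convenient to replace $s$ by the coordinate $\tau=s+F$. The coordinate derivatives $Y_i=\pl_iX_F$ are then
\begin{equation}\label{Y}
Y_\tau=\ell,\qquad Y_u=v-K\ell,\qquad Y_a=A_a^be_b .
\end{equation}
Writing a dot product for $\eta$, we have $\ell\cdot Y_a=0$, $\ell\cdot Y_u=-K$ and $Y_a\cdot Y_b=(A^2)_{ab}$. This confirms that $\eta_F$ has the form \eqref{BS}.

\subsection{The metric along a null line}

For fixed $x$, every point of Minkowski space is uniquely $\phi E+s\ell-p$ with $p\in T_xS^n$. In these coordinates
\begin{equation}\label{derivs}
\pl_E=\pl_\phi,\qquad \pl_\ell=\pl_s,\qquad \pl_{e_a}=-\pl/\pl p^a .
\end{equation}
Here $C$ and $\bar p$ are evaluated where $\bar F(\bar u,x)=\phi$, and $e$ stands for any $e_a$.

\begin{lem}\label{ray}
For $(\phi,p)$ in a compact set, the components of $\gamma$ in the frame $(E,\ell,e_a)$ are polyhomogeneous in $s$ and smooth in $(\phi,p,x)$. They satisfy
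\begin{gather*}
\gamma=O(s^{-\nu}),\qquad \gamma(\ell,\ell)=O(s^{-\nu-2}),\\
\gamma(\ell,\cdot),\ \ \pl_e\gamma,\ \ \sigma^{ab}\gamma(e_a,e_b)\ =\ O(s^{-\nu-1}),\\
\gamma(e_a,e_b)=s^{-\nu}C_{ab}+O(s^{-\nu-\delta}),\qquad
\gamma(\ell,e_a)=s^{-\nu-1}y_a+O(s^{-\nu-1-\delta}).
\end{gather*}
These bounds can be differentiated in $(\phi,p,x)$.
\end{lem}

\begin{proof}
To find the barred coordinates of the point, solve $X_{\bar F}(\bar u,\bar s,\bar x)=\phi E+s\ell-p$ with $\bar x=\exp_x(z/s)$. In the unknowns $(\bar u,\bar s-s,z)$ this equation is smooth in $1/s$. At $1/s=0$ it has the nondegenerate solution
\[
\bar F(\bar u,x)=\phi,\qquad \bar s-s=0,\qquad z=\bar p-p .
\]
Hence the unknowns are smooth in $1/s$, and $\pl_p\bar u$, $\pl_p\bar s$, $\pl_p\bar x$ are $O(s^{-1})$. With $\bar\ell$, $\bar e_a$ the frame at $\bar x$, we obtain
\begin{equation}\label{frames}
\ell=\bar\ell+s^{-1}(p-\bar p)^a\bar e_a+O(s^{-2}),\qquad e_a=\bar e_a+O(s^{-1}).
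\end{equation}

Both $g$ and $\eta_{\bar F}$ have the form \eqref{BS} in the barred coordinates, with the same $\det h$. Therefore $\gamma(\bar\ell,\bar\ell)=\gamma(\bar\ell,\bar e)=0$, and the trace of $\gamma(\bar e,\bar e)$ is $O(s^{-n})$. By \eqref{Y}, the barred coordinate vectors are $\pl_{\bar r}\parallel\bar\ell$, $\pl_{\bar u}=\bar KE-\na\bar K+O(1)\bar\ell$ and $\pl_{\bar x^a}=\bar A_a^b\bar e_b+O(s)\bar\ell$. So Definition \ref{type} gives
\[
\gamma=O(s^{-\nu}),\quad \gamma(\bar\ell,E)=O(s^{-\nu-1}),\quad \gamma(\bar e_a,\bar e_b)=s^{-\nu}C_{ab}+O(s^{-\nu-\delta}).
\]
The lemma follows on inserting \eqref{frames} and using $n\ge\nu+1$.
\end{proof}

The Cartesian Christoffel symbols of the first kind are
\[
\Gamma(Z;Y,\tilde Y)=\tfrac12\big[\pl_Y\gamma(\tilde Y,Z)+\pl_{\tilde Y}\gamma(Y,Z)-\pl_Z\gamma(Y,\tilde Y)\big].
\]
By Lemma \ref{ray},
\begin{equation}\label{Gamma}
\Gamma=O(s^{-\nu}),\qquad \Gamma(\cdot\,;\ell,\cdot)=O(s^{-\nu-1}),\qquad \Gamma(\cdot\,;\ell,\ell)=O(s^{-\nu-2}).
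\end{equation}
Since $I\pl_\ell=-1$, the definition \eqref{G} can be rewritten as
\begin{equation}\label{G2}
G(Y,Z)=\Gamma(Z;\ell,Y)+I\,\pl_Y\Gamma(Z;\ell,\ell).
\end{equation}
In particular $G=O(s^{-\nu-1})$ and $G(\ell,\cdot)=0$.

\subsection{BMS transformations}

\begin{prop}\label{affine}
There is a polyhomogeneous $\xi(u,\tau,x)=O(s^{-\nu})$ such that $\Phi=X_F+\xi$ defines coordinates near $\mathscr I^+$ in which
\begin{equation}\label{NU}
g_{\tau\tau}=g_{\tau a}=0,\qquad g_{\tau u}=-K .
\end{equation}
Moreover $\xi=\xi_1+\xi_2$, where
\begin{equation}\label{xi}
Z\cdot\xi_1=-I^2\,\Gamma(Z;\ell,\ell)\ \text{ for constant }Z,\qquad \xi_2=O(s^{-n}).
\end{equation}
Any Bondi--Sachs system satisfying \eqref{asym} has the same functions $u$ and $x$.
\end{prop}

\begin{proof}
A curve $X_F+\xi$ with $\xi,\xi'\to0$ is an affinely parametrized geodesic if and only if
\begin{equation}\label{fixed}
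\xi=-I^2\big[g^{-1}\Gamma(\cdot\,;\ell+\xi',\ell+\xi')\big],
\end{equation}
with $g$ and $\Gamma$ evaluated at $X_F+\xi$. Use the norm $\|\xi\|=\sup(s^\nu|\xi|+s^{\nu+1}|\xi'|)$ on $s\ge s_0$. By \eqref{Gamma}, on a ball in this norm the bracket is $O(s^{-\nu-2})$, and it changes by $O(s^{-n-2})\|\xi-\tilde\xi\|$ when $\xi$ is replaced by $\tilde\xi$. For large $s_0$, the right side of \eqref{fixed} is therefore a contraction of a suitable ball. The same estimates apply to the differentiated equation.

Starting from $0$, the $k$-th iterate is polyhomogeneous and differs from the fixed point by $O(s^{-(k+1)\nu})$. This proves polyhomogeneity and \eqref{xi}. The map $X_F^{-1}\circ\Phi$ tends to the identity with its derivatives, so $\Phi$ is a coordinate system.

The $\tau$-curves are affine geodesics. Hence $g_{\tau\tau}$ is constant along them, and $\pl_\tau g_{\tau i}=\frac12\pl_ig_{\tau\tau}$. Since $g_{\tau i}-\ell\cdot Y_i=O(s^{-\nu})$, we get \eqref{NU}.

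Now take any system satisfying \eqref{asym}. Its $r$-curves are null geodesics of the form $FE+s\ell-\tilde p+\zeta(s)$, for some $\tilde p(u,x)$ and some $\zeta=O(s^{-\epsilon})$ with $0<\epsilon\le1$. By \eqref{Gamma} their acceleration is $O(s^{-2-\epsilon})$, so they have an affine parameter $s+O(s^{-\epsilon})$. In that parameter the deviation from the straight line satisfies \eqref{fixed}. It is thus $O(s^{-\nu})$ and equals the fixed point for that line. Finally, $g_{\tau a}$ vanishes and has the limit $\tilde p_a-\pl_aF$, so $\tilde p=p$.
\end{proof}

\section{Transformation of the mass aspect and the angular momentum aspect}

In this section $g_{ij}$ denotes the components in the coordinates $(u,\tau,x)$ of Proposition \ref{affine}. Define
\begin{equation}\label{areal}
r=K\big(\det g_{ab}/\det\sigma_{ab}\big)^{1/2n}.
\end{equation}
Then $(u,r,x)$ is a Bondi--Sachs system, whose components we denote by $g^B_{ij}$. It satisfies \eqref{asym} by the proof of Lemma \ref{ray}. It is the only such system, because \eqref{asym} and $\pl_r\det h=0$ force \eqref{areal}.

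\begin{lem}\label{convert}
Regard $\tau$ as a function of $(u,r,x)$. Then $U=K\pl_r\tau$ and
\[
\pl_rg^B_{uu}+2\pl_uU=(\pl_r\tau)\,g_{uu}',\qquad
\pl_rg^B_{ua}+\pl_aU=(\pl_r\tau)\,(g_{ua}'+\pl_aK).
\]
\end{lem}

\begin{proof}
By \eqref{NU}, we have $g^B_{ur}=-K\pl_r\tau$, $g^B_{uu}=g_{uu}-2K\pl_u\tau$ and $g^B_{ua}=g_{ua}-K\pl_a\tau$. Differentiate the last two equations in $r$.
\end{proof}

It remains to find $g_{uu}'$, $g_{ua}'$ and $g_{ab}$. Write $g_{ij}=Y_i\cdot Y_j+\lambda_{ij}+Q_{ij}$, where the part linear in $\gamma$ is
\[
\lambda_{ij}=\gamma(Y_i,Y_j)+Y_i\cdot\pl_j\xi_1+Y_j\cdot\pl_i\xi_1 .
\]

\begin{lem}\label{linear}
We have $\lambda_{\tau i}=0$ and
\[
\lambda_{uu}'=2G(v,v),\qquad \lambda_{ua}'=2A_a^bG(v,e_b),\qquad (\lambda_{ab})=AJ+J^TA,
\]
where $J$ satisfies \eqref{J} and $\tr(A^{-1}J)=O(s^{-\nu-1})$.
\end{lem}

\begin{proof}
For $k\in\{\tau,u\}$ we have $\pl_\tau Y_k=0$. The linearized transformation law of Christoffel symbols therefore reads
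\begin{equation}\label{chris}
\tfrac12\big(\pl_\tau\lambda_{ki}+\pl_k\lambda_{\tau i}-\pl_i\lambda_{\tau k}\big)=\Gamma(Y_i;\ell,Y_k)+Y_i\cdot\pl_k\xi_1' .
\end{equation}
For $k=\tau$ the right side vanishes by \eqref{xi}. Since $\lambda_{\tau i}\to0$, it follows first that $\lambda_{\tau\tau}=0$ and then that $\lambda_{\tau i}=0$. For $k=u$ the right side is $G(Y_u,Y_i)$, by \eqref{xi} and \eqref{G2}. As $G(\ell,\cdot)=0$, this gives $\lambda_{uu}'$ and $\lambda_{ua}'$.

Next put $B_{bc}=-I\,\Gamma(e_b;\ell,e_c)$. Its symmetric part is $\frac12\gamma(e_b,e_c)$. Its antisymmetric part is $O(s^{-\nu-\delta})$, because $\pl_{e_c}\gamma(\ell,e_b)=-s^{-\nu-1}C_{bc}+O(s^{-\nu-1-\delta})$. Define
\[
J_{ba}=e_b\cdot\pl_a\xi_1+B_{bc}A^c_a .
\]
Then $(\lambda_{ab})=AJ+J^TA$. The leading term of $J$ and the bound on $\tr(A^{-1}J)$ follow from Lemma \ref{ray}. Since $\pl_a\ell=e_a$ and $A'$ is the identity,
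\begin{align*}
e_b\cdot\pl_a\xi_1''&=-A^c_a\,\pl_{e_c}\Gamma(e_b;\ell,\ell)-2\Gamma(e_b;\ell,e_a),\\
(B_{bc}A^c_a)''&=A^c_a\,\pl_\ell\Gamma(e_b;\ell,e_c)+2\Gamma(e_b;\ell,e_a).
\end{align*}
By \eqref{G2} the sum is $(G'A)_{ba}$. The conditions \eqref{J} determine $J$, since the difference of two solutions is affine in $s$ and tends to zero.
\end{proof}

\begin{lem}\label{quadratic}
We have $Q_{uu}=O(s^{-n})$, $Q_{ab}=O(s^{1-n})$ and
\[
Q_{ua}=s^{1-n}q_a+O(s^{1-n-\delta}),\qquad q=\frac{C\,\pl_uy}{\nu+1}-\frac{\pl_u(Cy)}{n+1}.
\]
\end{lem}

\begin{proof}
Put $\epsilon_\tau=-1$, $\epsilon_u=0$ and $\epsilon_a=1$. Taylor expansion of $\gamma$ at $X_F$ and Lemma \ref{ray} give
\begin{equation}\label{Q}
\begin{split}
Q_{ij}={}&Y_i\cdot\pl_j\xi_2+Y_j\cdot\pl_i\xi_2+\pl_i\xi\cdot\pl_j\xi+\gamma(\pl_i\xi,Y_j)+\gamma(Y_i,\pl_j\xi)\\
&+(\pl_\xi\gamma)(Y_i,Y_j)+O(s^{-3\nu+\epsilon_i+\epsilon_j}).
\end{split}
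\end{equation}
Note that $3\nu\ge n+1$. For $k=1,2$, decompose $\xi_k=\alpha_kE+\mu_k\ell+w_k$ with $w_k\in T_xS^n$. Then
\[
\ell\cdot\xi_k'=-\alpha_k',\qquad \ell\cdot\pl_a\xi_k=-\pl_a\alpha_k-(w_k)_a,\qquad Y_a\cdot\xi_k'=(Aw_k')_a .
\]

The equation $\lambda_{\tau\tau}=0$ says that $2\alpha_1'=\gamma(\ell,\ell)$, so $\alpha_1=O(s^{-\nu-1})$. The equation $\lambda_{\tau a}=0$ then gives
\begin{equation}\label{w1}
sw_1'-w_1=-s^{-\nu}y+O(s^{-\nu-\delta}),\qquad w_1=\frac{s^{-\nu}y}{\nu+1}+O(s^{-\nu-\delta}).
\end{equation}
The $E$-component of $\xi$ is thus $O(s^{-\nu-1})$. By \eqref{derivs} and Lemma \ref{ray},
\begin{gather*}
\pl_\xi\gamma=O(s^{-n-1}),\qquad (\pl_\xi\gamma)(\ell,\ell)=O(s^{-n-2}),\\
(\pl_\xi\gamma)(\ell,e_a)=-s^{-\nu-1}(Cw_1)_a+O(s^{-n-1-\delta}).
\end{gather*}
The bounds on $Q_{uu}$ and $Q_{ab}$ now follow term by term from \eqref{Q}.

By \eqref{NU} and Lemma \ref{linear}, $Q_{\tau i}=0$. In $Q_{\tau\tau}$ every term other than $-2\alpha_2'$ is $O(s^{-n-2})$, so $\alpha_2=O(s^{-n-1})$. In $Q_{\tau a}$ the terms $\pl_a\alpha_2$, $\xi'\cdot\pl_a\xi$ and $\gamma(\ell,\pl_a\xi)$ are $O(s^{-n-1})$. Up to $O(s^{-n-\delta})$, the terms $\gamma(\xi',Y_a)$ and $(\pl_\xi\gamma)(\ell,Y_a)$ equal $s^{1-\nu}Cw_1'$ and $-s^{-\nu}Cw_1$. Using \eqref{w1} we obtain
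\[
sw_2'-w_2=s^{-n}Cy+O(s^{-n-\delta}),\qquad w_2=-\frac{s^{-n}Cy}{n+1}+O(s^{-n-\delta}).
\]

Finally, in $Q_{ua}$ all terms are $O(s^{-n})$ except $Y_a\cdot\pl_u\xi_2$ and $\gamma(\pl_u\xi,Y_a)$. Their sum is $s\,\pl_uw_2+s^{1-\nu}C\pl_uw_1+O(s^{1-n-\delta})$, which gives $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence and uniqueness were shown above. By the last two lemmas,
\[
A^{-1}(g_{ab})A^{-1}=1+JA^{-1}+A^{-1}J^T+O(s^{-n-1}).
\]
The logarithm of its determinant is $2\tr(A^{-1}J)-\frac12|C|^2s^{-n}+O(s^{-n-\delta})$. Together with \eqref{areal} this proves \eqref{radius}.

In particular $r=K(\det A)^{1/n}(1+O(s^{-\nu-1}))$, so $\tau(u,r,x)$ differs from its flat value by $O(r^{-\nu})$. We also have $\lambda_{uu}=O(s^{-\nu})$, $\lambda_{ua}=O(s^{1-\nu})$ and $\lambda_{ab}=s^{2-\nu}C_{ab}+O(s^{2-\nu-\delta})$. The formulae for $g^B_{ij}$ in the proof of Lemma \ref{convert} now show that the new system has type $F$ and radiation field $C$.

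The flat term $Y_u\cdot Y_u$ is independent of $\tau$, and $(Y_u\cdot Y_a)'=-\pl_aK$. Hence
\begin{align*}
g_{uu}'&=2G(v,v)+O(s^{-n-1}),\\
g_{ua}'+\pl_aK&=2A_a^bG(v,e_b)-(n-1)s^{-n}q_a+O(s^{-n-\delta}).
\end{align*}
For any $\psi$ we have $[r^{-n}](\psi\,\pl_r\tau)=\Res(r^{n-1}\psi\,ds)$. Lemma \ref{convert} and Definition \ref{aspects} therefore give \eqref{U}, \eqref{m} and \eqref{N}.

The integrands in \eqref{m} and \eqref{N} are $O(s^{\nu-1})$. Replacing $r$ by $K(\det A)^{1/n}$ changes them by $O(s^{-2})$, which has no residue. If no logarithm occurs, then $r^kdr$ for $k\ne-1$, and also $dr/r-ds/s$, are differentials of series in powers of $s$. They contain no term $ds/s$, which proves the last assertion.
\end{proof}

\section{The transformation formulae in terms of metric components}

\subsection{Evaluation of the residues}

Take $\bar F=\bar u$. Assume that, up to the last orders displayed, the barred metric has no logarithms and its integer powers are
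\begin{equation}\label{coulomb}
\begin{aligned}
g_{\bar u\bar u}&:\ -1+2m\,\bar r^{1-n}, &\qquad U&:\ 1+\cU\,\bar r^{-n},\\
g_{\bar ua}&:\ \beta_a\bar r^{2-n}+\theta_a\bar r^{1-n}, &\qquad h_{ab}&:\ \sigma_{ab}+S_{ab}\bar r^{1-n}+D_{ab}\bar r^{-n}.
\end{aligned}
\end{equation}
Non-integer powers are arbitrary. For $n=2$ and $n=3$, Definition \ref{type} allows no other integer powers in this range, and for $n=2$ we have $S=C$. The determinant condition gives $\tr S=0$ and $\tr D=\frac12|C|^2$.

A dot denotes $\pl_{\bar u}$. Barred data are first differentiated and then evaluated at $(F(u,x),x)$. The operators
\[
\cP=p^a\na_a+\tfrac12|p|^2\pl_{\bar u},\qquad \hat\na_a=\frac{\pl\cP}{\pl p^a}=\na_a+p_a\pl_{\bar u}
\]
act on barred data only, and the dot does not act on $p$. Put $\kappa=\na K$ and
\begin{gather*}
\Lambda=D-\cP S+\beta\otimes p+p\otimes\beta,\qquad M_{ac}=p^b\hat\na_aS_{cb},\\
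H=(D-\cP S-\cU)p+(\beta\cdot p)p+\tfrac12|p|^2\beta .
\end{gather*}

\begin{lem}\label{table}
The integer powers in $G$ begin with
\[
G(E,E):\ G_0s^{-n},\quad G(E,e):\ \Xi_0s^{-n}+\Xi_1s^{-n-1},\quad G(e,e):\ \Theta_0s^{-n}+\Theta_1s^{-n-1},
\]
where
\begin{align*}
G_0&=-(n-1)m+\dot\cU-\dot\beta\cdot p-\tfrac1{2n}\ddot S(p,p),\\
\Xi_0&=-\tfrac{n-2}2\big(\beta+\tfrac1n\dot Sp\big),\qquad\qquad \Theta_0=-\tfrac{(n-1)(n-2)}{2n}S,\\
\Xi_1&=-\tfrac{n-1}2(\theta+2mp-\cP\beta)+\tfrac12(\hat\na\cU-p^c\hat\na\beta_c)-\tfrac{(n-1)\dot H+\dot Mp}{2(n+1)},\\
2(n+1)\Theta_1&=-n(n-1)\Lambda-(n-1)(M+M^T)+\big(2n(\beta\cdot p-\cU)+\dot S(p,p)\big)\sigma .
\end{align*}
\end{lem}

\begin{proof}
On the null line,
\[
\bar r=(s^2+|p|^2)^{1/2},\qquad \bar u=F+s-\bar r,\qquad \bar x=(sx-p)/\bar r .
\]
So integer and non-integer powers do not mix. After parallel transport to $x$, a barred coefficient $\psi$ becomes $\psi-s^{-1}\cP\psi+O(s^{-2})$. Up to relative errors $O(s^{-2})$, the forms $(d\bar u,d\bar r,\bar r\,d\bar x)$ take the values
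\begin{gather*}
(1,0,0)\text{ on }E,\qquad \big(\tfrac12|p|^2s^{-2},\,1,\,ps^{-1}\big)\text{ on }\ell,\\
\big(p_as^{-1},\,-p_as^{-1},\,e_a\big)\text{ on }e_a .
\end{gather*}
Inserting \eqref{coulomb} gives the integer powers
\begin{align*}
\gamma(E,E)&:\ 2m\,s^{1-n},\\
\gamma(E,e)&:\ \beta s^{1-n}+(\theta+2mp-\cP\beta)s^{-n},\\
\gamma(e,e)&:\ Ss^{1-n}+\Lambda s^{-n},\\
\gamma(\ell,E)&:\ (\beta\cdot p-\cU)s^{-n}+\big(m|p|^2+(\theta-\cP\beta)\cdot p+\cP\cU\big)s^{-n-1},\\
\gamma(\ell,e)&:\ Sp\,s^{-n}+Hs^{-n-1},\\
\gamma(\ell,\ell)&:\ S(p,p)s^{-n-1}+\Pi s^{-n-2},
\end{align*}
where $\Pi=(D-\cP S)(p,p)+|p|^2(\beta\cdot p-\cU)$. In $\gamma(\ell,E)$ we have omitted terms beyond order $s^{-n}$ that are independent of $p$, since they do not contribute. Now substitute in \eqref{G}, using \eqref{derivs} and
\begin{gather*}
\pl_p\Pi=2H-Mp,\qquad \pl_{p^c}H_a=\Lambda_{ac}+(\beta\cdot p-\cU)\sigma_{ac}-M_{ca},\\
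\pl_{p^c}(Mp)_a=2M_{ac}+\dot S(p,p)\sigma_{ac}.\qedhere
\end{gather*}
\end{proof}

Let $\mathcal F=[s^{-1}](\det A)^{1-1/n}$. A shift of $s$ does not change a residue, so $\mathcal F$ depends only on the traceless Hessian $\mathring\na^2F$. For a BMS transformation $\mathring\na^2K=0$, and hence $\pl_u\mathcal F=0$.

\begin{theorem}\label{explicit}
Under assumption \eqref{coulomb},
\begin{align*}
\mathfrak m={}&K^{n+1}\Big\{m+\tfrac1n\dot\beta\cdot p+\tfrac1{n^2}\big(\dot S\cdot\na^2F+\dv\dot S\cdot p+\ddot S(p,p)\big)\Big\}\\
&+K^n\Big\{\tfrac{\pl_u\mathcal F}{n-1}-\tfrac{n-1}n\beta\cdot\kappa+\tfrac1{n^2}\big(S\cdot\na^2K+\dv S\cdot\kappa-(n-2)\dot S(p,\kappa)\big)\Big\}\\
&+\tfrac{n-2}{2n}K^{n-1}S(\kappa,\kappa),\\
\mathfrak N={}&-\tfrac{n+1}{n-1}K^{n-1}\Big\{K\Xi_1-\Theta_1\kappa-\big(\tfrac{n-1}n\Delta F+\na^2F\big)(K\Xi_0-\Theta_0\kappa)\Big\}\\
&+K^n\Big(\tfrac n{2(n+2)}C\dot C-\tfrac12\dot CC\Big)p+\tfrac n{2(n+2)}K^{n-1}C^2\kappa .
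\end{align*}
\end{theorem}

\begin{proof}
Apart from the displayed quadratic terms in $C$, the formulae of Theorem \ref{main} are affine in $\gamma$. So non-integer powers contribute no residue. The formula for $\mathfrak N$ follows from \eqref{N}, because
\[
(\det A)^{1-1/n}A=s^n-\big(\tfrac{n-1}n\Delta F+\na^2F\big)s^{n-1}+\cdots,\qquad \pl_uy=K\dot Cp+C\kappa .
\]

Integrating \eqref{J}, we find that the integer powers of $J$ begin with
\[
\tfrac12Ss^{2-n}-\frac{(n+1)\Theta_1-n\Theta_0\na^2F}{n(n-1)}\,s^{1-n}.
\]
We insert this in \eqref{radius} and \eqref{U}, and use $\tr\Lambda=\frac12|C|^2+2\beta\cdot p$ and $\tr M=\dv S\cdot p+\dot S(p,p)$. The terms $|C|^2$ cancel, leaving
\[
\mathfrak U=K^n\Big\{\cU+\mathcal F+\tfrac{n-1}{n^2}(S\cdot\na^2F+\dv S\cdot p)-\tfrac1n\beta\cdot p+\tfrac{n-2}{2n^2}\dot S(p,p)\Big\}.
\]
The residue in \eqref{m} is $K^{n-1}\big(K^2G_0-2K\Xi_0\cdot\kappa+\Theta_0(\kappa,\kappa)\big)$. Since $\pl_u$ acts as $K\pl_{\bar u}$ on barred data and $\pl_uF=K$, the formula for $\mathfrak m$ follows.
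\end{proof}

\subsection{Odd dimensions}

When $n$ is odd, the radiation field is the coefficient of a half-integer power. Setting $S=\beta=0$ in Theorem \ref{explicit} gives the following.

\begin{cor}\label{odd}
Let $n$ be odd, and assume \eqref{coulomb} with $S=0$ and $\beta=0$. Under a BMS transformation,
\begin{align*}
\mathfrak m={}&K^{n+1}m,\\
\mathfrak N={}&K^n\Big\{N+(n+1)mp+\Big(\tfrac12\dot D-\tfrac n{n-1}\dot\cU+\tfrac n{2(n+2)}C\dot C-\tfrac12\dot CC\Big)p\Big\}\\
&-K^{n-1}\Big(\tfrac n2D+\tfrac n{n-1}\cU-\tfrac n{2(n+2)}C^2\Big)\kappa .
\end{align*}
\end{cor}

Thus the mass aspect is a density, and the angular momentum aspect is affine in $\na F$. To first order in a translation, the second formula agrees with \cite[(62)]{TSK}.

\subsection{Four dimensions}

For $n=2$ put $\hat\cU=\cU+\frac1{16}|C|^2$ and $\hat D=D-\frac12C^2$. Both vanish under the assumptions of \cite{CWWY}. Matter can produce $\hat\cU\ne0$, and $\hat D$ measures the failure of peeling.

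\begin{cor}\label{four}
Let $n=2$ and assume \eqref{coulomb} with $\beta=\frac12\dv C$. Allow in addition a term $L_a\bar r^{-1}\log\bar r$ in $g_{\bar ua}$. Then
\begin{align*}
\mathfrak m={}&K^3\Big\{m+\tfrac12\dv\dot C\cdot p+\tfrac14\ddot C(p,p)+\tfrac14\dot C\cdot\na^2F\Big\}+\tfrac14K^2(C-2\mathring\na^2F)\cdot\na^2K,\\
\mathfrak N={}&K^2\Big\{N+3mp+\tfrac34p^c\big(\na(\dv C)_c-\na_c\dv C\big)+\tfrac34C\dot Cp-\tfrac34|p|^2\dv\dot C\\
&\qquad+\tfrac32(\dv\dot C\cdot p)p+\tfrac12\ddot C(p,p)p-\tfrac14|p|^2\ddot Cp\Big\}\\
&+K^2\pl_{\bar u}\big(\tfrac12\hat D-2\hat\cU\big)p-K(\hat D+2\hat\cU)\kappa-\tfrac32K^2L\log K .
\end{align*}
\end{cor}

The proof is in the appendix. The terms in braces are exactly the formulae of \cite[Theorem 1.1]{CWWY}. The remaining term of $\mathfrak m$ vanishes for BMS transformations and agrees with \cite[(3.9c)]{FN}. The last line of $\mathfrak N$ is absent from both papers.

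In vacuum one has $\hat\cU=0$, $\pl_{\bar u}\hat D=0$ and $L=\frac23\dv\hat D$; see \cite{BT1,GLZ}. The last line is then
\[
-K^2\dv\big(\hat D\log K\big).
\]
It vanishes for supertranslations. For boosts it is in general nonzero, but its integral against any conformal Killing field, with the new area form $K^{-2}d\sigma$, is zero. So the failure of peeling does not change the transformation law of the Lorentz charges.

\section{The Dray--Streubel charge of a general section in odd dimensions}

Let $n$ be odd. Let $g$ be a vacuum metric whose barred expansion is in powers of $\bar r^{-1/2}$ and satisfies the assumptions of Corollary \ref{odd}. We quote the following consequences of the Einstein equations from \cite[(12), (14), (19), (35), (40), (43)]{TSK}, where the dimension is called $n$ and the mass aspect is twice ours. With $\mathsf w=[\bar r^{-n-1}]W$ and $\hat D=D-\frac12C^2$,
\begin{gather}
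\cU=-\tfrac1{16}|C|^2,\qquad \dv\hat D=0,\qquad \theta=\mathsf w+\tfrac2{n+2}C\dv C,\qquad \dot m=-\tfrac1{4n}|\dot C|^2,\label{vac1}\\
(n+1)\dot{\mathsf w}_a=\na_a(2m-\dot\cU)+\na^b(\dot D-\dot CC)_{ab}-\pl_{\bar u}(C\dv C)_a-\tfrac12\dot C^{bc}\na_aC_{bc}.\label{vac2}
\end{gather}
Equation (43) of \cite{TSK} is contracted with an arbitrary Killing field. It implies \eqref{vac2} because Killing fields span each tangent space.

A BMS vector field has the form $\zeta=\zeta^u\pl_u+Y$, where $\mathcal L_Y\sigma=2Y^1\sigma$ and $\zeta^u=Y^0(x)+uY^1$. In any BMS frame we define the charge of the section $u=0$ to be the integral of
\begin{equation}\label{density}
\mathcal Q=Y\cdot\hat N+\frac n{16(n-1)}Y^1|C|^2+n\,\zeta^um,\qquad \hat N=N-\frac n{2(n+2)}C\dv C .
\end{equation}
Here $C$ means $[r^{-n/2}]h$, and all operations use the limit of $h$ in that frame. For $n=2$, \eqref{density} is the Dray--Streubel charge \cite{DS} as written in \cite[Section 5.3]{CWWY}. The next theorem is the odd-dimensional counterpart of the relation verified there, with the flux of Ashtekar and Streubel \cite{AS}.

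\begin{theorem}\label{charge}
Let $(u,r,x)$ be any BMS frame in which the section $\bar u=\varphi(x)$ is $u=0$. The charge of $\zeta$ computed in this frame depends only on $\varphi$, and equals
\[
Q(\varphi)=Q(0)-\frac14\int_{S^n}\int_0^{\varphi(x)}\dot C\cdot\Big(\mathcal L_YC+\zeta^{\bar u}\dot C+\big(\tfrac n2-2\big)Y^1C\Big)\,d\bar u\,d\sigma .
\]
\end{theorem}

\begin{proof}
In the barred frame put
\[
T=\big(m-\tfrac n{n-1}\dot\cU\big)\sigma+\tfrac12\dot D-\tfrac12\dot CC,\qquad \mathcal V_b=Y^aT_{ab}.
\]

We first transform the charge. On $u=0$ we have $F=\varphi$ and $p=\na\varphi$. In the new frame the metric of the sphere is $K^{-2}\sigma$ and the tensor in \eqref{density} is $K^{\nu-2}C$. The components $\zeta^{\bar u}$ and $Y^1$ become $K^{-1}(\zeta^{\bar u}-Y\cdot p)$ and $Y^1-K^{-1}Y\cdot\kappa$. The conformal change of the divergence shows that $C\dv C$ becomes
\[
K^nC\big(\dv C+\dot Cp-\nu K^{-1}C\kappa\big).
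\]
By Corollary \ref{odd}, $\hat N$ therefore becomes
\[
K^n\Big\{\hat N+nmp+Tp-K^{-1}\big(\tfrac n2\hat D+\tfrac n{n-1}\cU\big)\kappa\Big\}.
\]
We substitute in \eqref{density} and multiply by the new area form $K^{-n}d\sigma$. The term $nmp$ cancels against the change of $\zeta^u$. By \eqref{vac1}, the term $\cU\kappa$ cancels against the change of $Y^1$. What remains is
\[
\big(\mathcal Q+\mathcal V\cdot\na\varphi-\tfrac n2\hat D(Y,\na\log K)\big)\,d\sigma .
\]
The last term integrates to zero, because $\hat D$ is traceless and divergence free and $Y$ is conformal Killing. Hence
\begin{equation}\label{section}
Q(\varphi)=\int_{S^n}\big(\mathcal Q+\mathcal V\cdot\na\varphi\big)\Big|_{\bar u=\varphi}\,d\sigma ,
\end{equation}
which does not involve $K$.

We now compute the flux. By \eqref{vac1},
\[
\hat N=\tfrac{n+1}2\mathsf w+\tfrac12C\dv C-\tfrac{n+1}{2(n-1)}\na\cU .
\]
So \eqref{vac2} says precisely that
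\[
\pl_{\bar u}\hat N_a=\na^bT_{ab}-\tfrac14\dot C^{bc}\na_aC_{bc}.
\]
Splitting $\na Y$ into its trace and its antisymmetric part gives
\begin{gather*}
T_{ab}\na^bY^a=Y^1\tr T+\tfrac14\dot C\cdot(\mathcal L_YC-\na_YC-2Y^1C),\\
\tr T=nm+\tfrac{n^2}{8(n-1)}C\cdot\dot C .
\end{gather*}
Combining these with the formula for $\dot m$, we obtain
\[
\pl_{\bar u}\mathcal Q-\dv\mathcal V=-\tfrac14\dot C\cdot\Big(\mathcal L_YC+\zeta^{\bar u}\dot C+\big(\tfrac n2-2\big)Y^1C\Big).
\]
By \eqref{section} and the divergence theorem,
\[
\frac d{dt}Q(t\varphi)=\int_{S^n}\varphi\,\big(\pl_{\bar u}\mathcal Q-\dv\mathcal V\big)\Big|_{\bar u=t\varphi}\,d\sigma .
\]
Integration over $0\le t\le1$ completes the proof.
\end{proof}

In particular $Q(\varphi)$ is continuous under uniform convergence of sections. This is the cross-section continuity property introduced for four dimensions in \cite{CPWWWY}.

\appendix
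\section{Reduction to four dimensions}

We prove Corollary \ref{four}. For symmetric traceless tensors $C$ and $\tilde C$ on a surface, the following standard identities hold:
\begin{gather*}
\na_aC_{bc}-\na_bC_{ac}=(\dv C)_b\sigma_{ac}-(\dv C)_a\sigma_{bc},\qquad C\tilde C+\tilde CC=(C\cdot\tilde C)\sigma,\\
p\otimes Cp+Cp\otimes p=|p|^2C+C(p,p)\sigma .
\end{gather*}

For $n=2$ we have $\Xi_0=\Theta_0=0$ and $\mathcal F=-\frac14|\mathring\na^2F|^2$. The formula for $\mathfrak m$ is then immediate from Theorem \ref{explicit}. With $\beta=\frac12\dv C$, the identities give
\begin{align*}
H+Mp&=(D-\cU)p+3(\beta\cdot p)p-\tfrac32|p|^2\beta+\dot C(p,p)p-\tfrac12|p|^2\dot Cp,\\
M+M^T&=2\cP C+\big(4\beta\cdot p+\dot C(p,p)\big)\sigma-2(\beta\otimes p+p\otimes\beta).
\end{align*}
Consequently $3\Theta_1=-D-2\cU\sigma$, and
\begin{align*}
-3\Xi_1={}&N+3mp+\big(\tfrac12\dot D-2\dot\cU\big)p+\tfrac32p^c(\na\beta_c-\na_c\beta)\\
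&-\tfrac32|p|^2\dot\beta+3(\dot\beta\cdot p)p+\tfrac12\ddot C(p,p)p-\tfrac14|p|^2\ddot Cp .
\end{align*}
Theorem \ref{explicit} reads
\[
\mathfrak N=K^2\Big\{-3\Xi_1+\big(\tfrac14C\dot C-\tfrac12\dot CC\big)p\Big\}+K\big(3\Theta_1+\tfrac14C^2\big)\kappa .
\]
Substituting $D=\hat D+\frac12C^2$ and $\cU\sigma=\hat\cU\sigma-\frac18C^2$ gives the stated formula when $L=0$.

The logarithmic term adds $Ls^{-2}\log s$ to $\gamma(E,e)$ and $(L\cdot p)s^{-3}\log s$ to $\gamma(\ell,E)$. It therefore adds $\frac12L(1-\log s)s^{-3}$ to $G(E,e)$, and its other contributions decay too fast to affect a residue. Since $\log s=\log r-\log K+o(1)$, formula \eqref{N} gains the term $-\frac32K^2L(1+\log K)$. The part $-\frac32K^2L$ is absorbed in $K^2N$, because Definition \ref{aspects} now gives $N=\frac32(\theta-L-\na\cU)$. \qed

\end{document}
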